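\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^N_+}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\sgn}{sgn}

\title[A short proof of the classification]{A short proof of the classification of weak solutions to $-\Delta u=u^{-\gamma}$ in the half space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Montoro, Muglia and Sciunzi that classifies the positive weak solutions to $-\Delta u=u^{-\gamma}$ in the half space. It rests on Kato's inequality and the mean value inequality in $\R^{N+2}$, and needs no regularity theory.
\end{abstract}

\maketitle

\section{Introduction}

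This note concerns the positive weak solutions of
\begin{equation}\tag{$\mathcal P_{\gamma}$}\label{MP}
\begin{cases}
-\Delta u=u^{-\gamma} & \text{in } \Rn,\\
u>0 & \text{in } \Rn,\\
u=0 & \text{on } \partial\Rn,
\end{cases}
\end{equation}
with $N\geq1$, $\gamma>0$ and $\Rn:=\{x=(x',x_N)\in\R^{N-1}\times\R:\ x_N>0\}$.

\medskip

\noindent Equations of this kind occur in the theory of pseudoplastic fluids \cite{NC}, and in bounded domains they have been much studied since \cite{CRT}. The half space problem is what one sees after blowing up a solution at a boundary point \cite{CES}.

\medskip

\noindent Solutions may have infinite energy near the boundary \cite{LM}. As in \cite{MMS2}, a \emph{weak solution} is therefore a function $u\in H^1_{loc}(\Rn)$, positive a.e., such that
\begin{equation}\label{weak}
\int_{\Rn}\nabla u\cdot\nabla\varphi=\int_{\Rn}u^{-\gamma}\varphi
\qquad\forall\,\varphi\in C^1_c(\Rn)
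\end{equation}
(in particular $u^{-\gamma}\in L^1_{loc}(\Rn)$) and
\begin{equation}\label{dirichlet}
(u-\varepsilon)^+\varphi\in H^1_0(\Rn)
\qquad\forall\,\varepsilon>0,\quad\forall\,\varphi\in C^1_c(\R^N).
\end{equation}
Functions that agree a.e.\ are identified.

Montoro, Muglia and Sciunzi first classified the solutions that are bounded in strips, for $\gamma>1$ \cite{MMS1}, and then all weak solutions \cite{MMS2}. In \cite{MMS2} they obtain local boundedness by Moser iteration, continuity up to the boundary by barriers, and symmetry by the Kelvin transformation and moving planes. For solutions already known to lie in $C^2(\Rn)\cap C(\overline{\Rn})$, Le \cite{Le} gives a direct Kelvin transformation proof for general nonincreasing nonlinearities, and points out that symmetry in this class is contained in earlier work of Porretta and V\'eron \cite[Theorem III]{PV}. Guo, Li and Zhang \cite{GLZ} treat the same class in Lipschitz cones. They show, through a nonlinear boundary Harnack principle, that a solution is determined by its slope at infinity, and in the half space this again yields symmetry.

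Our purpose is to prove the full result of \cite{MMS2} working directly with the weak solution. We need no pointwise upper bound or continuity, no Kelvin transformation or moving planes, and no Harnack inequality.

\begin{thm}[\cite{MMS2}]\label{mainthm}
If $0<\gamma\leq1$, problem \eqref{MP} has no weak solution. If $\gamma>1$, the problem
\begin{equation}\label{profile}
-v''=v^{-\gamma}\ \text{ in }(0,\infty),\qquad v(0)=0,\qquad \lim_{t\to+\infty}v'(t)=1
\end{equation}
has exactly one positive solution $v\in C^2((0,\infty))\cap C([0,\infty))$, and the weak solutions of \eqref{MP} are precisely
\[
u(x)=\frac{(\gamma+1)^{\frac{2}{\gamma+1}}}{(2\gamma-2)^{\frac{1}{\gamma+1}}}\,x_N^{\frac{2}{\gamma+1}}
\qquad\text{and}\qquad
u(x)=\lambda^{-\frac{2}{\gamma+1}}v(\lambda x_N),\quad\lambda>0.
\]
\end{thm}

\begin{rem}
The proof of symmetry uses only the equation in the sense of distributions, condition \eqref{trace} below, and the fact that $s^{-\gamma}$ is nonnegative and nonincreasing. It thus applies unchanged to positive solutions of $-\Delta u=f(u)$, for any nonincreasing $f\geq0$, continuous or not, provided that $u,f(u)\in L^1_{loc}(\Rn)$ and $u$ satisfies \eqref{trace}.
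\end{rem}

\noindent The argument runs as follows.

\medskip

\noindent\textbf{\textit{Step 1}}: the Dirichlet condition allows us to regard $u/x_N$ as a superharmonic function on the whole of $\R^{N+2}$, so that the boundary disappears.

\medskip

\noindent\textbf{\textit{Step 2}}: a horizontal translate $u_h$ of $u$ satisfies $(u-u_h)^+\leq u-ax_N$, where $a=\essinf u/x_N$. Read in $\R^{N+2}$, this says that a subharmonic function lies below a superharmonic function with infimum zero. Averaging on large balls gives $u\leq u_h$.

\medskip

\noindent\textbf{\textit{Conclusion}}: $u$ depends only on $x_N$, and we integrate the ODE.

\medskip

The individual devices are known. The passage to $\R^{N+2}$ is classical in potential theory, see Kuran \cite{Ku} and also Huber \cite{Hu}. The comparison of averages on nested balls is Nelson's proof of Liouville's theorem \cite{Ne}. Averaged boundary conditions like \eqref{trace}, and the cut-off argument that goes with them, are standard for very weak solutions \cite{Po}. The principle that the slope determines the solution is that of \cite{GLZ}, and Montaru, Sirakov and Souplet \cite{MSS} used the related half-spherical means of sub- and superharmonic functions to compare the components of a system. The ODE is handled by its first integral, as in \cite{MMS1,Le}. Our contribution is to combine these devices so that the regularity and symmetry arguments of \cite{MMS2} are both replaced by Steps 1 and 2.

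\section{Boundary behaviour of the solutions}

Set $S_{R,\delta}:=\{x:\ |x'|<R,\ 0<x_N<\delta\}$. We say that $w\in L^1_{loc}(\Rn)$ has \emph{zero trace} if
\begin{equation}\label{trace}
\lim_{\delta\to0^+}\frac1\delta\int_{S_{R,\delta}}|w|=0\qquad\text{for every }R>0.
\end{equation}
Such a function is integrable on bounded subsets of $\Rn$.

\begin{lem}\label{lemtrace}
Every weak solution $u$ of \eqref{MP} has zero trace.
\end{lem}

\begin{proof}
Fix $R,\varepsilon>0$ and $\varphi\in C^1_c(\R^N)$ with $\varphi=1$ on $S_{R,1}$. By \eqref{dirichlet}, $z:=(u-\varepsilon)^+\varphi$ belongs to $H^1_0(\Rn)$. Integration along vertical segments and density then give $\int_{S_{R,\delta}}|z|\leq\delta\int_{S_{R,\delta}}|\partial_Nz|$. Since $0<u\leq\varepsilon+z$ in $S_{R,1}$, for $\delta<1$ we have
\[
\frac1\delta\int_{S_{R,\delta}}u\leq\varepsilon\,|S_{R,1}|+\int_{S_{R,\delta}}|\partial_Nz|.
\]
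Let $\delta\to0$ and then $\varepsilon\to0$.
\end{proof}

To a function $w$ on $\Rn$ we associate the function on $\R^{N+2}$
\[
\tilde w(x',y):=\frac{w(x',|y|)}{|y|},\qquad x'\in\R^{N-1},\quad y\in\R^3\setminus\{0\}.
\]
Inequalities involving a Laplacian are meant in the sense of distributions.

\begin{lem}\label{lemlift}
If $w$ has zero trace and $\Delta w\geq0$ in $\Rn$, then $\tilde w\in L^1_{loc}(\R^{N+2})$ and $\Delta\tilde w\geq0$ in the whole of $\R^{N+2}$.
\end{lem}

\begin{proof}
We use polar coordinates $y=t\omega$, $\omega\in S^2$, in which $dy=t^2\,dt\,d\omega$. They show at once that $\tilde w\in L^1_{loc}(\R^{N+2})$. Given $0\leq\Phi\in C^\infty_c(\R^{N+2})$, put
\[
\varphi(x',t):=t\int_{S^2}\Phi(x',t\omega)\,d\omega,\qquad(x',t)\in\R^N.
\]
Then $\varphi\in C^\infty_c(\R^N)$ and $0\leq\varphi\leq Cx_N$ in $\Rn$. Since $\Delta_y\Phi=t^{-1}\partial_t^2(t\Phi)+t^{-2}\Delta_{S^2}\Phi$ and the last term has zero mean on $S^2$, we have $\Delta\varphi(x',t)=t\int_{S^2}(\Delta\Phi)(x',t\omega)\,d\omega$ for $t>0$. Hence
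\[
\int_{\R^{N+2}}\tilde w\,\Delta\Phi=\int_{\Rn}w\,\Delta\varphi,
\]
and we must show that the right hand side is nonnegative.

Take a smooth $\eta\geq0$ with $\eta=0$ on $[0,\frac12]$ and $\eta=1$ on $[1,\infty)$, and for $\delta<1$ let $\varphi_\delta:=\eta(x_N/\delta)\varphi$. This is a nonnegative function in $C^\infty_c(\Rn)$, so $\int_{\Rn}w\,\Delta\varphi_\delta\geq0$. In $\Rn$, the difference
\[
\Delta\varphi_\delta-\Delta\varphi=(\eta-1)\Delta\varphi+2\delta^{-1}\eta'\,\partial_N\varphi+\delta^{-2}\eta''\varphi
\]
vanishes outside $S_{R,\delta}$ for some fixed $R$, and it is bounded by $C/\delta$ because $\varphi\leq C\delta$ in $S_{R,\delta}$. Therefore
\[
\int_{\Rn}w\,\Delta\varphi\geq-\frac C\delta\int_{S_{R,\delta}}|w|,
\]
and the lower bound tends to zero with $\delta$.
\end{proof}

\section{1-D symmetry}

We recall two textbook facts. Each follows from its smooth version by mollification.

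\smallskip

\noindent\emph{Kato's inequality} \cite[Lemma A]{Ka}. If $g$ and $\Delta g$ are locally integrable in an open set, then $\Delta|g|\geq(\sgn g)\,\Delta g$ there.

\smallskip

\noindent\emph{The mean value inequality} \cite[Chapter 9]{LL}. If $W\in L^1_{loc}(\R^n)$ and $\Delta W\geq0$, then $W(X)\leq|B_r|^{-1}\int_{B_r(X)}W$ for every Lebesgue point $X$ of $W$ and every $r>0$.

\begin{thm}\label{1D}
Every weak solution $u$ of \eqref{MP} depends only on $x_N$.
\end{thm}

\begin{proof}
We may assume $N\geq2$. Fix $h\in\R^{N-1}$ and set
\[
u_h(x):=u(x'+h,x_N),\qquad a:=\essinf_{\Rn}\frac{u}{x_N}\in[0,\infty),
\]
\[
w:=(u-u_h)^+,\qquad p:=u-ax_N.
\]
Both $u$ and $u_h$ lie above $ax_N$, so that
\[
0\leq w\leq p\leq u.
\]
In particular $w$ and $p$ have zero trace, by Lemma \ref{lemtrace}.

By \eqref{weak}, $\Delta p=-u^{-\gamma}\leq0$. Moreover, for $g:=u-u_h$, the locally integrable function $\Delta g=u_h^{-\gamma}-u^{-\gamma}$ has the same sign as $g$. Kato's inequality gives $\Delta|g|\geq|\Delta g|$, whence $\Delta w=\frac12(\Delta|g|+\Delta g)\geq0$. Applying Lemma \ref{lemlift} to $w$ and to $-p$, we get
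\[
\Delta\tilde w\geq0,\qquad\Delta\tilde p\leq0,\qquad0\leq\tilde w\leq\tilde p\qquad\text{in }\R^{N+2}.
\]
Let $X$ and $Y$ be Lebesgue points of $\tilde w$ and $\tilde p$ respectively, and let $d:=|X-Y|$. Since $B_r(X)\subset B_{r+d}(Y)$, the mean value inequality for $\tilde w$ and for $-\tilde p$ yields
\[
\tilde w(X)\leq\frac1{|B_r|}\int_{B_r(X)}\tilde w
\leq\frac1{|B_r|}\int_{B_{r+d}(Y)}\tilde p
\leq\Big(1+\frac dr\Big)^{N+2}\tilde p(Y).
\]
Letting $r\to\infty$ we find $\tilde w(X)\leq\tilde p(Y)$. But $\tilde p=\tilde u-a$ has essential infimum zero, by the definition of $a$. Hence $w=0$, that is, $u\leq u_h$ a.e. The same holds for $-h$, so $u=u_h$ a.e.\ for every $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $u$ be a weak solution. By Theorem \ref{1D} we can write $u=u(t)$ with $t=x_N$, and $-u''=u^{-\gamma}$ in the sense of distributions on $(0,\infty)$. Thus $u$ is concave. It is then continuous and positive on $(0,\infty)$, and so of class $C^2$ by the equation.

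Since $u>0$ and $u''<0$ on a half line, $u'$ is positive and decreases to a limit $b\geq0$. Lemma \ref{lemtrace} gives $u(0^+)=0$. Also $u(t)\to\infty$ as $t\to\infty$, for otherwise $u''$ would stay below a negative constant, contradicting $u'>0$. Multiplying the equation by $2u'$ and integrating over $(t,\infty)$, we obtain
\begin{equation}\label{energy}
u'(t)^2=b^2+2\int_{u(t)}^{\infty}s^{-\gamma}\,ds.
\end{equation}
The integral must be finite, so \emph{there is no solution if $\gamma\leq1$}.

Let $\gamma>1$. Separating variables in \eqref{energy} gives
\[
T_b(u(t))=t,\qquad\text{where}\quad
T_b(\sigma):=\int_0^\sigma\Big(b^2+\frac{2}{\gamma-1}\,s^{1-\gamma}\Big)^{-\frac12}ds.
\]
For every $b\geq0$ the integrand is positive and increasing, so $T_b$ is an increasing bijection of $[0,\infty)$ onto itself, and $u=U_b:=T_b^{-1}$. Conversely, each $U_b$ vanishes at $0$ and satisfies \eqref{energy}, from which $-U_b''=U_b^{-\gamma}$ and $U_b'(t)\to b$ as $t\to\infty$. The function $U_b(x_N)$ also satisfies \eqref{dirichlet}, because $(U_b-\varepsilon)^+$ is Lipschitz and vanishes near $0$. Hence the weak solutions are exactly the functions $U_b(x_N)$, $b\geq0$, and $v:=U_1$ is the only positive solution of \eqref{profile}.

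It remains to identify $U_b$. Inverting $T_0(\sigma)=\frac{\sqrt{2\gamma-2}}{\gamma+1}\,\sigma^{\frac{\gamma+1}{2}}$ gives the explicit solution in the statement. For $\lambda>0$, the function $\lambda^{-\frac{2}{\gamma+1}}v(\lambda t)$ solves the same ODE, vanishes at $0$, and has limiting slope $b=\lambda^{\frac{\gamma-1}{\gamma+1}}$. It therefore equals $U_b$, and every $b>0$ arises in this way.
\end{proof}

\end{document}
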